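\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{enumitem}
\usepackage{cleveref}
\setcopyright{none}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\out}{\fn{out}}

\begin{document}

\title{Deciding Equivalence of Liberal Program Schemas when One Is Thrifty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A program schema is a program whose operations and tests are uninterpreted. Two schemas are equivalent when they compute the same partial function under every interpretation. Equivalence is undecidable in general. For \emph{liberal} schemas, which never compute a value twice, its decidability is a question that goes back to Paterson's thesis of 1967.

This paper proves decidability whenever one of the two liberal schemas is \emph{thrifty}, meaning that it discards only boundedly many long, independent computations. The other schema is unrestricted. Both may overwrite and copy registers, diverge, make redundant tests, and reorder their work over unbounded distances. The result extends from liberal to memoising schemas. It also covers schemas that are merely equivalent to a thrifty one. The remaining case of Paterson's question stays open.

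Our method resembles the \emph{session decomposition} technique for asynchronous multiparty subtyping. We split a schema into choice-free paths, and read each path as a sequence of inputs from boundedly many participants. We choose the participants so that any two ways of performing the same computation differ by an asynchronous permutation of inputs. Such sequences can be compared by counting, and a gap theorem lifts the comparison to all computations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Compilers and programmers constantly change the order in which a program does its work: they fuse loops, pipeline them, and move values between registers. Many such changes are correct whatever the operations mean. \textbf{Program schemas}~\cite{Paterson67,LPP70} make this precise by leaving all operations and tests uninterpreted.

\paragraph{Equivalence of liberal schemas}
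\citet{LPP70} proved that schema equivalence is undecidable. Their reduction makes two registers compute the same sequence of values. A schema is \textbf{liberal} if it never computes a value twice, and one may hope that this restores decidability. We know of no solution to this problem. It contains the equivalence problem for deterministic multitape automata, which was itself open until the work of \citet{HK91}. Other positive results restrict the shape of \emph{both} schemas, for example by allowing each symbol to occur only once~\cite{LDHHH03,DHHHL07}.

\paragraph{Unbounded reorderings}
Consider a program that folds two streams, one after the other:
\[
\begin{array}{rl}
S_1 = & \mathit{Init};\ \kw{while}\ \fn{more}(x)\ \kw{do}\ F;\ \ \kw{while}\ \fn{more}(y)\ \kw{do}\ G;\ \ \kw{stop}(v_1,v_2)\\[1mm]
\text{where } F = & z:=\fn{get}(x);\ \ (\kw{if}\ \fn{keep}(z)\ \kw{then}\ v_1:=\fn{add}(v_1,z));\ \ x:=\fn{next}(x)\\
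G = & v_2:=\fn{add}(v_2,y);\ \ y:=\fn{next}(y)
\end{array}
\]
and $\mathit{Init}$ loads four distinct inputs into $x,y,v_1,v_2$. An optimised version might interleave $F$ and $G$, at a pace set by some unrelated side computation. The two versions can drift arbitrarily far apart, so they cannot be compared in lockstep. The optimised one may also make many tests that $S_1$ never makes. Can we still decide whether they agree?

Unbounded drift also occurs in asynchronous message passing. To handle it, \citet{GPPSY21} decompose session types into choice-free \emph{single-input single-output (SISO) trees}. They compare these trees by a refinement which, among other things, lets an input overtake inputs from \emph{other participants}. Choices and reorderings are thus treated separately. Our method is similar, with two differences. A schema has no participants, so we must find them. Also, their subtyping matches trees through alternating quantifiers and is undecidable, whereas we count trees.

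\paragraph{Contributions}
We prove that \textbf{equivalence of two liberal schemas is decidable if one of them is thrifty} (\Cref{thm:main}, \Cref{cor:main}). Roughly, a thrifty schema may compute any amount of data that flows into its result, any number of short-lived temporaries, and a bounded number of long computations that it throws away. The schema $S_1$ is thrifty. The theorem is somewhat stronger: it allows memoising schemas, and it only asks that some equivalent thrifty schema exist.

There are two main new ingredients. The first is a \textbf{colouring lemma} (\Cref{lem:colour}), which finds boundedly many participants that suit \emph{every} way of performing a computation with few registers. The second is a \textbf{gap theorem} (\Cref{thm:gap}), which allows the second schema to be arbitrary. Trees are counted using the theorem of \citet{HK91}.

We do not solve the liberal problem in full. Our algorithm is correct on all liberal schemas, but it may run forever on an equivalent pair whose common function has no thrifty implementation.

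\paragraph{Overview}
\Cref{sec:schemas} defines schemas. \Cref{sec:decomp} decomposes them into SISO trees. \Cref{sec:decide} proves the main theorem in four steps, and \Cref{sec:example} applies it to the example above. \Cref{sec:related} discusses related work. Two longer constructions are given in the appendices.

\section{Program Schemas}\label{sec:schemas}

\subsection{Syntax and Runs}

Fix a finite signature of function and predicate symbols. Constants are function symbols of arity $0$, and they represent inputs. \textbf{Terms} are ground, and an \textbf{atom} is a predicate applied to terms. We write $u\sqsubseteq t$ if $u$ is a subterm of $t$. The arguments of a term or atom occur in it at \emph{depth} $1$, their arguments at depth $2$, and so on.

A \textbf{schema} is a finite directed graph with a start node and finitely many registers. Its nodes are:
\begin{itemize}
\item assignments $x:=f(\bar y)$, copies $x:=y$, and $\kw{skip}$, each with one outgoing edge;
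\item tests $p(\bar y)$, with two outgoing edges labelled $0$ and $1$;
\item nodes $\kw{stop}(\bar y)$, with no outgoing edge.
\end{itemize}
Schemas that we compare have the same number of outputs at all their stop nodes.

A \textbf{path} is a finite or infinite sequence of edges from the start node. It is \emph{stopping} if it ends at a stop node. Registers are initially empty, and we require that no path reads an empty register. Executing a path $\pi$ stores terms in the registers and tests atoms. We write:
\begin{itemize}
\item $\Val(\pi)$ for the set of terms held at some moment, which is closed under subterms;
\item $T(\pi)$ for the set of atoms tested;
\item $P(\pi)$ for the set of atoms tested with answer $1$.
\end{itemize}
A path is \textbf{consistent} if it never gives two different answers for one atom.

An \textbf{interpretation} is a set $I$ of atoms. The \emph{run} on $I$ is the maximal path that answers $1$ exactly for the tested atoms that belong to $I$. Two schemas are \textbf{equivalent}, written $S\equiv S'$, if on every interpretation both runs are infinite, or both stop with the same tuple of terms. This is the classical \emph{strong equivalence}: quantifying over all first-order structures gives the same relation~\cite{LPP70}.

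\subsection{Liberal, Memoising and Thrifty Schemas}

\begin{definition}
A schema is \emph{free} if no path tests an atom twice. It is \emph{liberal} if no consistent path computes the same term in two assignment steps. It is \emph{memoising} if, on every consistent path, the moments at which a given term is held in some register form an interval.
\end{definition}

Every path of a free schema is consistent. Liberal schemas are memoising, since copies introduce no new term. The memoising condition is taken from \citet{MMV19}: a value may be recomputed, but only while it is still stored.

\begin{definition}\label{def:thrifty}
Let $\pi$ be a consistent stopping path and $w\ge1$. A term of $\Val(\pi)$ is \emph{scratch} if it is not a subterm of an output. It is \emph{$w$-deep} if it occurs at depth at least $w$ in some term of $\Val(\pi)$.

A schema is \emph{$w$-thrifty} if, on each such path, every set of pairwise $\sqsubseteq$-incomparable $w$-deep scratch terms has at most $w$ elements. It is \emph{thrifty} if it is $w$-thrifty for some $w$.
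\end{definition}

\begin{example}\label{ex:thrifty}
A schema is thrifty if every value it computes flows into the output. It remains thrifty if it also has temporaries that are tested and dropped after boundedly many operations.

A schema is also thrifty if $\Val(\pi)$ is always a union of boundedly many chains. This covers two classical kinds of liberal schema. After loading their inputs, \emph{progressive} schemas use each result in the next assignment, and \emph{conservative} schemas only have assignments $x:=f(\ldots,x,\ldots)$.
\end{example}

Thriftiness alone does not give decidability: in the two-head simulation of \citet{LPP70}, all terms lie on one chain.

\section{Path Decomposition and SISO Trees}\label{sec:decomp}

Our decomposition has two phases. We first write a schema as a signed sum of paths, which disposes of its choices. We then turn each path into a SISO tree, which isolates its reorderings.

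\subsection{Normal Schemas and Signed Paths}

\begin{definition}
A schema is \emph{normal} if it is free and liberal, its stop nodes have no outputs, all its nodes are reachable, and each node determines which registers are nonempty and which hold equal terms. We write $H(N)$ for the set of interpretations on which a normal schema $N$ stops, and $|N|$ for its number of nodes.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $\out$ be a fresh predicate. From a memoising schema $S$ one can compute a normal schema $N$ that behaves as follows on every interpretation. It holds the same terms as $S$ at each step. If $S$ stops with outputs $\bar t$, then $N$ tests $\out(\bar t)$, stops on answer $1$, and skips forever on answer $0$. If $S$ does not stop, then $N$ neither stops nor tests $\out$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:normal}.
\end{proof}

We call $N$ the \emph{normal form} of $S$. For normal forms $N,N'$ of $S,S'$ we have
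\begin{equation}\label{eq:halt}
S\equiv S' \quad\text{if and only if}\quad H(N)=H(N').
\end{equation}
Indeed, if one schema outputs $\bar t$ and the other does not, we can make $\out(\bar t)$ the only true $\out$-atom. From now on $r\ge1$ bounds all arities, including that of $\out$.

Equivalent schemas need not test the same atoms. Signs make the redundant tests cancel.

\begin{definition}\label{def:coeff}
Let $N$ be normal and $A$ a finite set of atoms. A stopping path $\pi$ \emph{contributes} to $A$ if $P(\pi)\subseteq A\subseteq T(\pi)$. The \emph{coefficient} of $A$ is
\[
c_N(A)=\sum_{\pi\text{ contributes to }A}(-1)^{|A\setminus P(\pi)|}.
\]
\end{definition}

The sum is finite, because $\pi$ is the run on $P(\pi)$ and $A$ has finitely many subsets.

\begin{lemma}\label{lem:moebius}
For normal $N,N'$, the sets $H(N)$ and $H(N')$ contain the same finite interpretations if and only if $c_N=c_{N'}$.
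\end{lemma}
\begin{proof}
For finite $J$, exchanging sums gives
\[
\sum_{A\subseteq J}c_N(A)=\sum_{\pi\text{ stopping},\ P(\pi)\subseteq J}\ \ \sum_{B\subseteq J\cap(T(\pi)\setminus P(\pi))}(-1)^{|B|}.
\]
The inner sum is $1$ if $\pi$ is the run on $J$, and $0$ otherwise. So the left side is $1$ if $J\in H(N)$, and $0$ otherwise. Hence $c_N$ determines the finite members of $H(N)$. Conversely, they determine $c_N(A)$, by induction on $|A|$.
\end{proof}

\subsection{Schedules and Their SISO Trees}

Fix $h\ge1$ and a finite set $A$ of atoms. The \textbf{core} $\core_h(A)$ is the set of terms that occur at depth at least $h$ in some atom of $A$. It is closed under subterms. Its $\sqsubseteq$-maximal elements are the \textbf{ends} of $A$, and $e_h(A)$ is their number.

We describe $A$ by \textbf{links}, each consisting of a label and a tuple of core terms:
\begin{itemize}
\item each core term $v=f(u_1,\ldots,u_m)$ gives a link $(f;v,u_1,\ldots,u_m)$;
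\item each atom of $A$ gives a link $(C;u_1,\ldots,u_m)$, where $u_1,\ldots,u_m$ are the outermost occurrences of core terms in it, from left to right, and $C$ is the context around them.
\end{itemize}
Contexts have depth at most $h$, so there are finitely many possible labels. Two distinct core terms are \textbf{neighbours} if they occur in a common link.

\begin{definition}
Fix $\nu\ge1$. An \emph{ideal} is a subterm-closed subset $X$ of the core. Its \emph{boundary} $\partial X$ consists of its members that have a neighbour outside $X$. The ideal is \emph{thin} if $|\partial X|\le\nu$. A \emph{schedule} is an enumeration of the core whose prefixes are all thin ideals. We write $u\preceq v$ if every thin ideal containing $v$ contains $u$.
\end{definition}

The relation $\preceq$ is a preorder that depends only on $A$, $h$ and $\nu$. If $u\preceq v$, then $u$ comes no later than $v$ in every schedule. So $\preceq$ is a partial order whenever a schedule exists.

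\begin{lemma}\label{lem:schedule}
Let $N$ be normal with at most $n$ registers, and let $\nu=n(r+1)^h$. If $\pi$ contributes to $A$, then the order in which $\pi$ creates the terms of $\core_h(A)$ is a schedule.
\end{lemma}
\begin{proof}
The core terms created up to a given moment form an ideal $X$. Let $u\in\partial X$, and take a link containing $u$ and a term outside $X$.

Suppose the link comes from a core term $v$. Then $v$ is created later, and $u$ is one of its arguments. Terms are held during intervals, so $u$ is held now.

Suppose the link comes from an atom. Then that atom is tested later, and $u$ occurs in it at depth at most $h$. On the branch from this occurrence to the root, take the highest term already created. It is needed by a later step, so it is held now.

In both cases $u$ occurs at depth less than $h$ in one of at most $n$ held terms. There are at most $\nu$ such occurrences.
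\end{proof}

\begin{definition}\label{def:safe}
A map $\kappa$ from the core to $\{1,\ldots,k\}$ is a \emph{safe $k$-colouring} if any two distinct terms of the same colour can be named $u$ and $v$ so that:
\begin{enumerate}[label=(\roman*)]
\item $u$ and $v$ are not neighbours;
\item $u\preceq v$, and $a\preceq v$ for every neighbour $a$ of $u$.
\end{enumerate}
\end{definition}

Colours act as registers that work for all schedules at once. They also supply our participants. The \emph{type} of a link $(\ell;u_1,\ldots,u_m)$ is $\theta=(\ell;\kappa(u_1),\ldots,\kappa(u_m))$. For every possible type $\theta$ of arity $m$, and every $0\le j\le m$, there is a \textbf{participant} $(\theta,j)$. Their number depends only on the signature, $h$ and $k$.

\begin{definition}\label{def:tree}
The \emph{SISO tree} of a schedule and a safe colouring is the following finite sequence of inputs. To \emph{emit} a link of type $\theta$ and arity $m$ is to perform $(\theta,j)?\fn{link}$ for $j=0,\ldots,m$. First emit the links of arity $0$. Then, for each term $v$ of the schedule in turn:
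\begin{enumerate}
\item perform $(\theta,j)?\fn{new}$ for all participants with $j\ge1$ such that the $j$-th colour of $\theta$ is $\kappa(v)$;
\item emit the links whose last scheduled term is $v$.
\end{enumerate}
Ties are broken in a fixed order of participants and types. The \emph{projection} of the tree on a participant is the sequence of messages received from it.
\end{definition}

\begin{proposition}\label{prop:tree}
Let $\kappa$ be a safe colouring for $A$.
\begin{enumerate}
\item When a link is emitted, each of its terms is the most recently scheduled term of its colour.
\item All schedules give the same projections.
\item These projections determine $A$ and $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
The terms of one colour form a $\preceq$-chain, so all schedules list them in the same order. Let $u$ occur in a link, and let $v$ be a later term of the same colour. By \Cref{def:safe}, every term of the link is $\preceq v$ and differs from $v$. So the link is emitted before $v$ is scheduled, which proves (1).

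Let $j\ge1$, and let $u_1\preceq u_2\preceq\cdots$ be the terms having the $j$-th colour of $\theta$. By (1), the projection on $(\theta,j)$ is
\[
\fn{new}\ \fn{link}^{d_1}\ \fn{new}\ \fn{link}^{d_2}\cdots,
\]
where $d_i$ is the number of links of type $\theta$ whose $j$-th term is $u_i$. The projection on $(\theta,0)$ just counts the links of type $\theta$. This proves (2).

For (3), name each core term by its colour and its rank in that colour. The $i$-th $\fn{link}$ messages from $(\theta,0),\ldots,(\theta,m)$ all come from one link. Counting the $\fn{new}$ messages before them gives the names of its terms. So we recover all links on names. The links labelled by function symbols then give the terms themselves, by recursion, and the other links give $A$.
\end{proof}

On finite input-only trees with unit payloads, the refinement $\lesssim$ of \citet{GPPSY21} repeatedly cancels the first input on the left against the first input from the same participant on the right. By induction on length, it holds exactly when all projections agree. So \Cref{prop:tree} says that the classes of our trees under $\lesssim$ are in bijection with the pairs $(A,\kappa)$ that have a schedule.

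\section{Decidability of Equivalence}\label{sec:decide}

We can now state the main result.

\begin{theorem}\label{thm:main}
There is an algorithm that, given memoising schemas $S$ and $S'$, correctly reports whether $S\equiv S'$ whenever it terminates. It terminates if $S\not\equiv S'$. It also terminates if $S$ or $S'$ is equivalent to a thrifty memoising schema over the same signature.
\end{theorem}

\begin{corollary}\label{cor:main}
Equivalence is decidable for pairs of liberal schemas of which at least one is thrifty.
\end{corollary}

The proof has four steps.
\begin{description}[itemsep=1mm]
\item[{[Step 1]}] We compute a finite family of \emph{backgrounds}, which reduces equivalence to equality of coefficients.
\item[{[Step 2]}] We show that sets with boundedly many ends need boundedly many participants.
\item[{[Step 3]}] We compare the coefficients of all such sets by counting SISO trees.
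\item[{[Step 4]}] We show that a long enough gap among the numbers of ends of sets with nonzero coefficient extends forever.
\end{description}

\subsection{Step 1: Characteristic Backgrounds}

Finite interpretations do not suffice to test equivalence. The loop $\kw{while}\ p(x)\ \kw{do}\ x:=f(x)$ stops on all of them, but does not always stop. We therefore consider finite modifications of finite structures.

A \textbf{background} of size $b$ is a first-order structure $\BB$ on $\{1,\ldots,b\}$ in which $\out$ is empty. Add fresh unary predicates $o_1,\ldots,o_b$. A set $J$ of atoms of the extended signature gives every term $t=f(\bar u)$ a \emph{label}:
\[
\lambda_J(t)=
\begin{cases}
\text{the least $i$ with $o_i(t)\in J$} & \text{if there is one,}\\
f^{\BB}(\lambda_J(\bar u)) & \text{otherwise.}
\end{cases}
\]
Let $J^{\BB}$ be the set of atoms $p(\bar t)$ of the original signature for which exactly one of $p(\bar t)\in J$ and $\lambda_J(\bar t)\in p^{\BB}$ holds.

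Given a normal form $N$, the schema $N^{\BB}$ simulates $N$ while keeping the labels of its registers in its nodes. After each assignment it tests $o_1,\ldots,o_b$ on the new term, to find its label. At a test of $N$, it exchanges the two edges if the predicate holds in $\BB$ of the current labels. Unreachable nodes are removed. Since $N$ creates each term at most once, $N^{\BB}$ is normal. By construction,
\begin{equation}\label{eq:bg}
J\in H(N^{\BB})\quad\text{if and only if}\quad J^{\BB}\in H(N).
\end{equation}

\begin{proposition}\label{prop:bg}
From normal forms $N,N'$ one can compute $b$ such that $H(N)=H(N')$ if and only if $c_{N^{\BB}}=c_{N'^{\BB}}$ for every background $\BB$ of size $b$.
\end{proposition}
\begin{proof}
If $H(N)=H(N')$, use \eqref{eq:bg} and \Cref{lem:moebius}. Otherwise, \Cref{lem:lasso} in Appendix~\ref{app:lasso} gives a computable $b$, a background of that size, and a finite $J$ such that exactly one of $N,N'$ stops on $J^{\BB}$. Use \eqref{eq:bg} and \Cref{lem:moebius} again.
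\end{proof}

\subsection{Step 2: Finding the Participants}

We need a simple fact about forests. A set of vertices is a \emph{comb} if there is a path from a root, the \emph{spine}, such that the vertices of the set have pairwise distinct nearest ancestors on it. Here a vertex counts as its own ancestor. The paths joining the vertices to these ancestors, the \emph{teeth}, are then pairwise disjoint. Every subset of a comb is a comb.

\begin{lemma}\label{lem:comb}
In a finite forest with at most $D$ roots and at most $D$ children per vertex, any $(D+1)^m$ vertices contain a comb of size $m$.
\end{lemma}
\begin{proof}
One tree contains at least $(D+1)^{m-1}$ of the given vertices. We show by induction that this many suffice in any subtree, with a spine starting at its root. For $m=1$ this is clear.

For $m\ge2$, let $z$ be their nearest common ancestor. The subtree of some child of $z$ contains at least $((D+1)^{m-1}-1)/D\ge(D+1)^{m-2}$ of them, and hence a comb of size $m-1$. Extend its spine to the root. By the choice of $z$, some given vertex lies outside that subtree. Its nearest ancestor on the spine is $z$, so we can add it.
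\end{proof}

\begin{lemma}[Colouring]\label{lem:colour}
From $\nu$, $s$ and the signature one can compute $k$ such that every $A$ that has a schedule and satisfies $e_h(A)\le s$ has a safe $k$-colouring.
\end{lemma}
\begin{proof}
Fix a schedule, and let $\sigma$ be the number of function symbols. We define two forests on the core.
\begin{itemize}
\item In $F^-$, the parent of a non-constant term is its last scheduled argument. There are at most $\sigma$ roots. If $v$ is a child of $u$, all arguments of $v$ lie on the boundary of the prefix ending with $u$. So $u$ has at most $\sigma\nu^r$ children.
\item In $F^+$, the parent of a non-maximal term is some core term that has it as an argument. There are at most $s$ roots, and at most $r$ children per vertex.
\end{itemize}
Put $D=\max(s,r,\sigma\nu^r)$, $m=2\nu+2$ and $k_0=(D+1)^{(D+1)^m}$.

\emph{Any $k_0$ core terms include two that are comparable under $\preceq$.}
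Applying \Cref{lem:comb} twice, we find among them $x_1,\ldots,x_m$ that form a comb in both forests. Let $y_l$ and $z_l$ be the nearest ancestors of $x_l$ on the spines in $F^-$ and $F^+$, respectively. Then $y_l\sqsubseteq x_l\sqsubseteq z_l$, and each spine is a $\sqsubseteq$-chain. Choose $i$ with $z_i$ least. Among the remaining indices, choose $j$ with $y_j$ greatest.

Suppose a thin ideal $X$ contains $x_j$ but not $x_i$. For every $l\ne i$ we have $y_l\sqsubseteq x_j$ and $x_i\sqsubseteq z_l$, so $y_l\in X$ and $z_l\notin X$. The walk from $y_l$ through $x_l$ to $z_l$, along the two teeth, moves between neighbours. It therefore meets $\partial X$. A term lies on at most one tooth of each comb, and thus on at most two of these $2\nu+1$ walks. This contradicts $|\partial X|\le\nu$. Hence $x_i\preceq x_j$.

By Dilworth's theorem~\cite{Dilworth50}, the core splits into at most $k_0$ chains of $\preceq$.

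\emph{Colouring a chain.}
For distinct $u\preceq v$ in one chain, say that $u$ \emph{clashes} with $v$ if $u$ is a neighbour of $v$, or has a neighbour $a\not\preceq v$. Fix $v$. Clashes of the first kind lie on the boundary of the prefix just before $v$, so there are at most $\nu$.

For the second kind, take any chain $K$ of the partition that has a member $a\not\preceq v$, and let $a_0$ be the least such member. Some thin ideal $X$ contains $v$ but not $a_0$. It contains every $u\preceq v$, and it contains no $a\in K$ with $a\not\preceq v$. So every $u$ that clashes with $v$ through a neighbour in $K$ lies in $\partial X$.

Altogether at most $\nu(k_0+1)$ terms clash with $v$. Colour each chain greedily, in increasing order, from its own palette of $\nu(k_0+1)+1$ colours, giving clashing terms different colours. The result is safe, with $k=k_0(\nu(k_0+1)+1)$.
\end{proof}

\subsection{Step 3: Counting SISO Trees}

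We use the following published result.

\begin{theorem}[\citet{HK91}]\label{thm:hk}
Consider nondeterministic finite automata with finitely many tapes, in which each transition reads one letter from one tape. It is decidable whether two such automata have the same number of accepting runs on every tuple of words.
\end{theorem}

We also use the theorem of B\"uchi, Elgot and Trakhtenbrot~\cite{Buchi60}: the finite words that satisfy a sentence of monadic second-order logic (MSO) form an effectively regular language.

\begin{proposition}\label{prop:window}
Given normal schemas $N,N'$ and numbers $h\ge1$ and $s_1\le s_2$, it is decidable whether $c_N(A)=c_{N'}(A)$ for all $A$ with $s_1\le e_h(A)\le s_2$.
\end{proposition}
\begin{proof}
Take $\nu$ from \Cref{lem:schedule}, large enough for both schemas. Take $k$ from \Cref{lem:colour} for $s=s_2$. Consider the triples $(\pi,A,\kappa)$ in which $\pi$ is a path of $N$ contributing to $A$, $s_1\le e_h(A)\le s_2$, and $\kappa$ is a safe $k$-colouring for $A$.

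We write a triple as the word of edges of $\pi$, preceded by a start symbol, with these annotations:
\begin{itemize}
\item a mark on each test of an atom of $A$;
\item the colour of each core term, on the step that creates it;
\item on the same step, the types of the links whose last term it is;
\item on the start symbol, the types of the links of arity $0$.
\end{itemize}
By \Cref{prop:tree}(1), at most one link of each type is emitted with a given term. So the alphabet is finite, and each annotated letter determines its own segment of the SISO tree. Each triple has exactly one annotated word, and the word determines the triple.

These words are MSO-definable. Since $N$ is normal, terms correspond bijectively to assignment steps, and tested atoms to test steps. The relation ``the $j$-th argument of this step was created by that step'' is MSO-definable, by following copies. Bounded iterations of it define the terms at each depth up to $h$, and its transitive closure defines subterms. This gives the core, the ends, the links with each label, and the neighbour relation. Thinness, $\preceq$ and safety then need only quantifiers over steps and sets of steps, and counting up to fixed bounds. The parity of $|A\setminus P(\pi)|$ is also definable.

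Hence we can compute two deterministic automata, accepting the words of even and odd parity respectively. Make each transition read, on one tape per participant, the segment determined by its letter. Call the resulting multitape automata $\mathcal E_N$ and $\mathcal O_N$.

By \Cref{lem:schedule} and \Cref{prop:tree}, the tuple read for $(\pi,A,\kappa)$ depends only on $(A,\kappa)$, and determines it. On this tuple, the number of accepting runs of $\mathcal E_N$ minus that of $\mathcal O_N$ is $c_N(A)$. Both numbers are finite. So, once useless states are removed, no cycle reads the empty tuple. The usual elimination of empty transitions, keeping multiplicities, then gives automata as in \Cref{thm:hk}.

Do the same for $N'$. The tuple for $(A,\kappa)$ is the same as for $N$. By \Cref{lem:schedule,lem:colour}, every $A$ in the given range to which a path of either schema contributes has a safe $k$-colouring. Therefore the coefficients agree on the range if and only if the disjoint unions $\mathcal E_N\uplus\mathcal O_{N'}$ and $\mathcal O_N\uplus\mathcal E_{N'}$ have the same numbers of accepting runs. Apply \Cref{thm:hk}.
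\end{proof}

Taking for $N'$ a schema that never stops, we can also decide whether $c_N$ vanishes on such a range.

\subsection{Step 4: The Gap Theorem}

Thrifty schemas have no nonzero coefficients on sets with many ends.

\begin{lemma}\label{lem:thrifty}
Let $N$ be the normal form of a $w$-thrifty memoising schema, let $\BB$ be any background, and let $h=w+1$. If $c_{N^{\BB}}(A)\ne0$, then $e_h(A)\le w+(r+1)^h$.
\end{lemma}
\begin{proof}
Some path $\pi$ contributes to $A$. It simulates a consistent stopping path of the original schema, with the same terms and with some outputs $\bar t$. Since $\out$ is empty in $\BB$, we have $\out(\bar t)\in P(\pi)\subseteq A$.

The ends of $A$ are pairwise incomparable and $w$-deep, so at most $w$ of them are scratch. Any other end occurs in $\out(\bar t)$. It occurs there at depth at most $h$, since otherwise the term just above it would be in the core. There are at most $(r+1)^h$ such occurrences.
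\end{proof}

For an arbitrary normal schema, contributing paths may exist for sets with any number of ends, and yet cancel. The next theorem reduces all these cancellations to a bounded range.

\begin{theorem}[Gap]\label{thm:gap}
Let $N$ be normal, $h\ge1$ and $s\ge0$. If $c_N(A)=0$ whenever $s<e_h(A)\le s+|N|$, then $c_N(A)=0$ whenever $e_h(A)>s$.
\end{theorem}
\begin{proof}
For a finite path $\alpha$ and a finite set $K$ of atoms, define $c_\alpha(K)$ as in \Cref{def:coeff}, summing over the stopping continuations of $\alpha$ and counting only the tests made after $\alpha$. Thus $c_\varepsilon=c_N$. A step that is not a test leaves $c_\alpha$ unchanged. If the next step tests the atom $\beta$, and $\beta\notin K$, freeness gives
\begin{equation}\label{eq:rec}
c_\alpha(K)=c_{\alpha0}(K),\qquad c_\alpha(K\cup\{\beta\})=c_{\alpha1}(K)-c_{\alpha0}(K).
\end{equation}
Let $e_\alpha(K)$ be the number of ends of $K$ outside $\Val(\alpha)$. As $\Val(\alpha)$ is closed under subterms, adding or removing atoms whose arguments lie in $\Val(\alpha)$ does not change $e_\alpha(K)$.

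Suppose that $c_N(A)\ne0$ and $e_h(A)>s$. We construct a set with nonzero coefficient in the forbidden range.

\emph{Moving forward.}
Start from $(\alpha,K)=(\varepsilon,A)$. By \eqref{eq:rec}, as long as $\alpha$ is not stopping, we can extend it by one step and delete from $K$ the atom tested at that step, if any, while keeping $c_\alpha(K)\ne0$. Each path so obtained is a prefix of one of the finitely many paths contributing to $A$. Hence the process reaches a stop node, where $K$ must be empty.

Each step adds at most one term to $\Val(\alpha)$, and so lowers $e_\alpha(K)$ by at most one. This number starts at $e_h(A)>s$ and finishes at $0$. So at some stage
\[
c_\alpha(K)\ne0\qquad\text{and}\qquad e_\alpha(K)=s+1.
\]

\emph{Shortening the past.}
Let $\alpha'$ be a shortest path to the same node as $\alpha$. It has fewer than $|N|$ steps. Along any continuation, write each created term and each tested atom as an expression over the current registers, using one representative for registers with equal contents. Since $N$ is normal, these expressions are the same after $\alpha$ and after $\alpha'$.

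By liberality, terms created after $\alpha$ lie outside $\Val(\alpha)$. So the expression of such a term or atom is recovered by replacing its outermost occurrences of members of $\Val(\alpha)$ with their registers. Distinct expressions therefore denote distinct terms or atoms, even when they arise on different continuations. The same holds for $\alpha'$.

We obtain a bijection $\varphi$ from the atoms testable after $\alpha$ to those testable after $\alpha'$. It preserves the tests and answers of every continuation. It also matches the created terms, together with their occurrences at each depth. All atoms of $K$ are testable after $\alpha$, because $c_\alpha(K)\neq0$. So $K'=\varphi(K)$ satisfies $c_{\alpha'}(K')\ne0$ and $e_{\alpha'}(K')=s+1$.

\emph{Moving back.}
By freeness, $K'$ is disjoint from $T(\alpha')$. Equations \eqref{eq:rec} give $c_{\gamma1}(L)=c_\gamma(L)+c_\gamma(L\cup\{\beta\})$ whenever the step after $\gamma$ tests $\beta\notin L$. By induction along $\alpha'$,
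\[
c_{\alpha'}(K')=\sum_{B\subseteq P(\alpha')}c_N(B\cup K').
\]
So some $A'=B\cup K'$ has a nonzero coefficient. It has exactly $s+1$ ends outside $\Val(\alpha')$, and fewer than $|N|$ inside. Thus $s<e_h(A')\le s+|N|$, a contradiction.
\end{proof}

We now assemble the four steps.

\begin{proof}[Proof of \Cref{thm:main}]
Compute the normal forms $N,N'$ and the number $b$ of \Cref{prop:bg}. Let $q$ bound $|N^{\BB}|$ and $|N'^{\BB}|$ for all backgrounds of size $b$. Enumerate the pairs $(h,s)$ with $h\ge1$ and $s\ge0$. For each pair, use \Cref{prop:window} to make two checks for every such background:
\begin{enumerate}[label=(\alph*)]
\item $c_{N^{\BB}}(A)=c_{N'^{\BB}}(A)$ whenever $e_h(A)\le s+q$;
\item $c_{N^{\BB}}(A)=0$ whenever $s<e_h(A)\le s+q$.
\end{enumerate}
If some check (a) fails, report inequivalence. If all checks succeed, report equivalence. Otherwise go to the next pair.

A report of inequivalence is correct by \eqref{eq:halt} and \Cref{prop:bg}. If all checks succeed, both coefficient functions vanish on the range in (b). By \Cref{thm:gap}, both vanish whenever $e_h(A)>s$. With (a), they agree everywhere, and so $S\equiv S'$.

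If $S\not\equiv S'$, the coefficients differ for some background and some $A$. Check (a) fails as soon as $s\ge e_h(A)$.

Finally, suppose $S\equiv S'\equiv S''$, where $S''$ is $w$-thrifty and memoising, with normal form $N''$. Check (a) always succeeds. By \eqref{eq:halt}, \eqref{eq:bg} and \Cref{lem:moebius}, we have $c_{N^{\BB}}=c_{N''^{\BB}}$ for every background. So, by \Cref{lem:thrifty}, all checks (b) succeed for $h=w+1$ and $s=w+(r+1)^h$.
\end{proof}

The algorithm needs neither $w$ nor $S''$. \Cref{cor:main} follows because liberal schemas are memoising.

\section{Example: Fusing Two Stream Loops}\label{sec:example}

Recall $S_1$ from \Cref{sec:intro}. It is liberal, since its four inputs are distinct and its cursors only advance. A temporary $\fn{get}(x)$ either flows into the output or is never used by an assignment. So the $2$-deep scratch terms lie on the two cursor chains, and $S_1$ is $2$-thrifty.

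Now let $a$ be a fifth input, and consider a version in which a polling process decides when the second stream advances:
\[
\begin{array}{rl}
S_2= & \mathit{Init};\ u:=a;\\
& \kw{while}\ \fn{more}(x)\ \kw{do}\ \{\\
& \qquad \kw{if}\ \fn{busy}(u)\ \kw{then}\ u:=\fn{poll}(u)\ \kw{else}\ \{\,u:=\fn{poll}(x);\ \kw{if}\ \fn{more}(y)\ \kw{then}\ G\,\};\\
& \qquad F\ \};\\
& \kw{while}\ \fn{more}(y)\ \kw{do}\ G;\ \ \kw{stop}(v_1,v_2)
\end{array}
\]
This schema is liberal. It is not free, since it may test $\fn{more}(y)$ again without changing $y$. It is not thrifty either, since it can discard arbitrarily many long polling chains. Nevertheless, \Cref{cor:main} applies to the pair $S_1,S_2$.

The two schemas are equivalent. Each stops exactly when both streams are finite, and then returns the same two folds. The four steps detect this as follows. The answers to $\fn{busy}$ affect the order of the work, but not the result, so every set containing a $\fn{busy}$-atom has coefficient $0$. The different interleavings of $F$ and $G$ give SISO trees with the same projections. Finally, \Cref{thm:gap} ensures that checking the cancellations for boundedly many ends covers any number of polling chains.

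\section{Related Work, Future Work, and Conclusion}\label{sec:related}

\paragraph{Decidable Classes of Schemas}
\citet{Paterson67} introduced liberal schemas, showed how to make them free, and proved equivalence decidable for progressive schemas. \Cref{lem:normal} is his construction, extended to memoising schemas by the finite bookkeeping of \citet{MMV19}. The latter work decides assertions about a single \emph{coherent} program. This does not give equivalence, since running one such program after another generally recomputes dropped terms. Their programs have equality tests, which ours do not.

\citet{Sabelfeld90} decides equivalence of \emph{through} schemas, whose successive tests depend on one another. \citet{LDHHH03} treat structured schemas that are conservative, free and linear, where linear means that no symbol occurs twice. \citet{DHHHL07} weaken conservative to liberal, and obtain polynomial time. We need no linearity, freeness or structured control, and we restrict only one schema beyond liberality. However, we do not claim to subsume these classes. In particular, a linear free liberal schema need not be thrifty.

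\paragraph{Multitape Automata and Read-Once Programs}
Schemas whose registers evolve independently correspond to multitape automata~\cite{LPP70}, and so \Cref{thm:hk} is the closest earlier result. \citet{Worrell13} gives another proof of it, and \citet{GS08} extend decidability to multidimensional tapes with monotone head motion. In these settings the tapes are given. In ours, computations fork and merge, and \Cref{lem:colour} has to construct the tapes.

Comparing words by their projections is standard in the theory of Mazurkiewicz traces~\cite{DR95}. Our coefficients adapt the multilinear polynomials used by \citet{BCW80} for read-once branching programs. Replacing a long prefix by a short one in \Cref{thm:gap} was suggested by the way \citet{GKST17} compare two read-once programs through their residuals.

\paragraph{Session Decomposition}
The separation of choices from reorderings, and the use of SISO trees up to input permutations, also appear in \citet{GPPSY21}, whose terminology we adopt. Our backgrounds play a role like that of their characteristic sessions: they are canonical environments that expose every failure. Equality of projections matches the input fragment of their refinement, and we use none of their theorems.

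\paragraph{Future Work}
Equivalence of two arbitrary liberal schemas remains open, and so does equivalence of free schemas. A typical program outside our theorem starts, at each iteration of an outer loop, an inner search that may diverge and whose result is only tested. Its computations look like combs with many long teeth. A schedule can postpone any one tooth past all later ones, so the argument of Step~2 breaks down. We have also not tried to optimise the complexity of the algorithm.

\paragraph{Conclusion}
A computation with few ends can be spread over boundedly many participants, in a way that respects every evaluation order using few registers. Reordering that computation then amounts to permuting asynchronous inputs. Together with signed counting and the gap theorem, this decides whether an arbitrary liberal schema is equivalent to a given thrifty one.

\appendix

\section{Appendix of Section~\ref{sec:decomp}}\label{app:normal}

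\begin{proof}[Proof of \Cref{lem:normal}]
The \emph{diagram} of a finite consistent path of $S$ records these facts about the current register contents:
\begin{itemize}
\item which registers are nonempty, and which hold equal terms;
\item which equations $x=f(\bar y)$ hold;
\item which atoms $p(\bar y)$ have been tested on the path, and with what answer.
\end{itemize}
There are finitely many diagrams. We show that the diagram after a step can be computed from the step and the previous diagram. This is clear for copies, skips and tests.

Consider an assignment $x:=f(\bar y)$ producing $t$. If $t$ is currently held in some register $z$, the diagram contains $z=f(\bar y)$, and the step acts as the copy $x:=z$. Otherwise $t$ has never been held, because $S$ is memoising. So $t$ occurs in no held term and in no tested atom. The only facts involving $t$ are then that $x$ is nonempty, and the equations $x=f(\bar y')$ for registers $\bar y'$ that still hold the arguments of $t$. Facts about the other registers are inherited.

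The nodes of $N$ are the reachable pairs of a node of $S$ and a diagram. Assignments of the first kind become copies. Tests whose answer is in the diagram become skips to the appropriate successor. By induction, the paths of $N$ correspond exactly to the consistent paths of $S$, with the same register contents. Every remaining assignment creates a new term, and every remaining test concerns a new atom. So $N$ is liberal and free, and its nodes determine emptiness and equality of registers.

Finally, replace each $\kw{stop}(\bar y)$ by a test $\out(\bar y)$. Its $1$-edge leads to a stop node without outputs, and its $0$-edge to a skip loop. Both new nodes keep the information on emptiness and equality.
\end{proof}

\section{Appendix of Section~\ref{sec:decide}}\label{app:lasso}

\begin{lemma}\label{lem:lasso}
Let $N,N'$ be normal forms with at most $n\ge1$ registers and at most $q$ nodes each. Put $M=q(n+1)^n$ and $b=n+2(n+1)!\,M$. If $H(N)\ne H(N')$, there are a background $\BB$ of size $b$ and a finite $J$ such that exactly one of $N,N'$ stops on $J^{\BB}$.
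\end{lemma}
\begin{proof}
By symmetry, suppose that on some interpretation $N$ has a stopping run $\pi$ and $N'$ has an infinite run $\rho$. We first make $\rho$ periodic, and then realise it by a finite structure.

\emph{A periodic run compatible with $\pi$.}
Call a term \emph{permanent} if $\rho$ holds it at all sufficiently late moments. There are at most $n$ permanent terms. By liberality, every other term is held at only finitely many moments. So there is a moment from which onwards:
\begin{enumerate}[label=(\roman*)]
\item all permanent terms are held;
\item no non-permanent term of the finite set $\Val(\pi)$ is held;
\item every assignment and test executed has a non-permanent argument.
\end{enumerate}
Condition (iii) can be met because only finitely many terms and atoms have all their arguments permanent, and each is computed or tested at most once.

Among $M+1$ consecutive moments from there on, two have the same node and the same permanent terms in the same registers. Let $L\le M$ be their distance. Let $\rho'$ follow $\rho$ to the first of them, and then repeat these $L$ steps forever. The path $\rho'$ is consistent, since $N'$ is free.

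Each period moves the permanent terms between registers in the same way, and no assignment produces them again. So (iii) holds throughout the periodic part of $\rho'$. Then so does (ii), by induction: each created term has an argument outside the subterm-closed set $\Val(\pi)$. Thus no atom tested in the periodic part is tested by $\pi$. The earlier tests of $\rho'$ are those of $\rho$. Hence $\pi$ and $\rho'$ agree on every atom that both test.

\emph{Periodicity of the arguments.}
Number the steps of the periodic part $0,1,2,\ldots$. Call a term \emph{old} if it is held just before step $0$. Write $t_a$ for the \emph{new} term created at step $a$, if that step is an assignment. If a register holds $t_a$ just before step $i$, it holds $t_{a+L}$ just before step $i+L$.

Put $\Delta=(n+1)L$. If $t_a$ were still held just before step $a+\Delta$, then so would be all the $n+1$ terms $t_a,t_{a+L},\ldots,t_{a+nL}$, which is impossible. So each new argument $t_a$ of step $i$ satisfies $i-\Delta<a<i$.

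One period induces a partial map $g$ on registers: register $x$ finishes with the initial content of $g(x)$, unless it finishes with a term created in that period. For $j\ge n$ we have $g^{j+n!}=g^j$. So from step $nL$ onwards, the positions of the old terms have period $n!\,L$.

Put $R=2(n+1)!\,L$. This is a multiple of $n!\,L$, and $R\ge2\Delta$. Give each old term its own label, and give $t_a$ a further label, namely its residue $a \bmod R$. At most $n+R\le b$ labels are used.

\emph{Claim: if steps $i,i'\ge nL$ apply the same symbol to arguments with the same labels, then $i\equiv i'\pmod R$.}
If all arguments are old, both steps concern the same term or atom, so $i=i'$ by normality.

Otherwise, exchanging the two steps if needed, some argument position holds $t_a$ at step $i$ and $t_{a+\delta}$ at step $i'$, where $\delta\ge0$ is a multiple of $R$. Step $i+\delta$ executes the same node as step $i$. It has the same old arguments, and the indices of its new arguments are raised by $\delta$.

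Consider any position holding $t_c$ at step $i$ and $t_{c'}$ at step $i'$. We have $|c-a|<\Delta$ and $|c'-(a+\delta)|<\Delta$, so $|c'-(c+\delta)|<R$. Also $c'\equiv c+\delta\pmod R$, and hence $c'=c+\delta$. So steps $i+\delta$ and $i'$ apply the same symbol to the same terms. By normality $i'=i+\delta$, which proves the claim.

\emph{The background.}
Identify the labels with elements of $\{1,\ldots,b\}$. By the claim, and because $L$ divides $R$, we can define $\BB$ so that for every step $i\ge nL$:
\begin{itemize}
\item if it is an assignment, its function maps the labels of its arguments to the label of $t_i$;
\item if it is a test, its predicate holds of the labels of its arguments exactly when the answer is $1$.
\end{itemize}
The periodic part never tests $\out$, since such a test is followed only by skips or a stop. So we can make $\out$ empty, and complete $\BB$ arbitrarily.

For each old term $t$, and each new term $t=t_a$ with $a<nL$, put $o_l(t)$ into $J$, where $l$ is its label. By liberality the later terms are different from these. So, by induction, $\lambda_J$ gives every old and new term its intended label.

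Finitely many atoms are tested by $\pi$, or by $\rho'$ before step $nL$. Include each of them in $J$, or leave it out, so that its membership in $J^{\BB}$ matches its answer. The atoms tested by $\rho'$ from step $nL$ onwards are different from all of these. They lie outside $J$, and receive their answers from $\BB$. Thus $J$ is finite, and on $J^{\BB}$ the schema $N$ follows $\pi$ while $N'$ follows $\rho'$.
\end{proof}

\end{document}
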